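\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{la}{Lemma}[section]
\newtheorem{prop}[la]{Proposition}
\newtheorem{cor}[la]{Corollary}
\theoremstyle{definition}
\newtheorem{numba}[la]{}
\newtheorem{rem}[la]{Remark}
\newcommand{\K}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\newcommand{\bA}{\mathbf A}
\newcommand{\bI}{\mathbf I}
\newcommand{\bJ}{\mathbf J}
\newcommand{\sub}{\subseteq}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}
\begin{document}

\begin{center}
{\Large\bf Every smooth Lie group of finite lower rank\\[1mm]
over a local field is analytic modulo its centre}
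\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
Let $G$ be a smooth Lie group over a local field of positive characteristic. Suppose that $G$ has arbitrarily small open subgroups with a bounded number of generators. This holds, for instance, if its Lie algebra is perfect. We prove that some compact open subgroup of $G$ is, modulo its centre, an open subgroup of a linear algebraic group. When compact open subgroups have finite centre, $G$ itself carries a compatible analytic structure. Examples show that the centre cannot be ignored, that no finite order of differentiability suffices, and that arbitrary smooth Lie groups are as complicated as arbitrary second countable pro-$p$-groups.\\[3mm]
{\footnotesize
{\bf AMS Subject Classification.} Primary 22E20. Secondary 20E18, 20G25, 26E30.\\[1mm]
{\bf Keywords and Phrases.} Local field, positive characteristic, smooth Lie group, analyticity, pro-$p$-group, lower rank, algebraic group, Frobenius kernel, Sard's theorem.}

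\section*{Introduction}

Gl\"ockner \cite{G1} showed that a finite-dimensional Lie group of class $C^k$ over a finite extension of $\Q_p$ carries a compatible analytic structure. He asked whether this remains true over local fields of positive characteristic, and later found smooth groups over such fields which are not analytic \cite{G2}. Here we prove a positive theorem for these fields.

The $p$-adic argument rests on Lazard's theorem. One of its steps shows that all small balls in $G$ are subgroups with $\dim G$ generators. In characteristic $p$ such a bound is no longer automatic, and we take it as our hypothesis. Following Lubotzky and Mann \cite{LM}, we say that $G$ has \emph{finite lower rank} if, for some $r$, every identity neighbourhood contains a compact open subgroup with $r$ topological generators. Throughout, $\K$ is a local field of characteristic $p>0$ and Lie groups have finite dimension.\\[3mm]
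{\bf Theorem A.} {\em For a smooth Lie group $G$ over $\K$, the following are equivalent.
\begin{itemize}
\item[\rm(a)] $G$ has finite lower rank.
\item[\rm(b)] There exist a finitely generated compact open subgroup $U\sub G$, a connected perfect linear algebraic $\K$-group $\bA$, and a smooth homomorphism $U\to\bA(\K)$ which is a submersion with kernel $Z(U)$.
\end{itemize}
Both conditions hold if the Lie algebra $L(G)$ is perfect.}\\[3mm]
Thus $Z(U)$ is a Lie subgroup, and the smooth Lie group $U/Z(U)$ is an open subgroup of $\bA(\K)$. Together with \cite{G1}, this gives the statement in the title over every local field. In the absence of a centre, we recover the conclusion of the $p$-adic theorem.\\[3mm]
{\bf Theorem B.} {\em Let $G$ be a smooth Lie group over $\K$. Assume one of the following.
\begin{itemize}
\item[\rm(a)] $G$ has finite lower rank, and its compact open subgroups have finite centre.
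\item[\rm(b)] $G$ has a finitely generated compact open subgroup, and $L(G)$ has trivial centre.
\end{itemize}
Then $G$ has a compatible analytic Lie group structure, locally isomorphic to the group of $\K$-points of a linear algebraic group. In particular, this holds if $L(G)$ is simple.}\\[3mm]
The next result marks the limits of these theorems.\\[3mm]
{\bf Theorem C.} {\em
\begin{itemize}
\item[\rm(a)] For every second countable pro-$p$-group $P$, the topological group $P\times\F_p^{\N}$ can be made a one-dimensional smooth Lie group over $\K$.
\item[\rm(b)] There is a smooth Lie group over $\K$ with perfect Lie algebra which has no compatible analytic structure.
\item[\rm(c)] For each integer $k\geq3$, there is a Lie group of class $C^k$ over $\K$ whose Lie algebra is perfect and has trivial centre, and which has no compatible analytic structure.
\end{itemize}}

\noindent{\bf Earlier work.}
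We know of no previous theorem deducing analyticity of Lie groups from differentiability in positive characteristic. Analytic pro-$p$-groups in characteristic $p$ were studied by Lubotzky and Shalev \cite{LS}, who found examples of finite lower rank among them, and by Jaikin-Zapirain and Klopsch \cite{JZK}. Jaikin-Zapirain \cite[Prop.~5.1]{JZ} proved that a standard analytic group is linear modulo its centre, by letting it act on jets at the identity. We use the same representations. Lemma~\ref{exhaust} is modelled on Chevalley's theorem that derived linear Lie algebras are algebraic, and our use of trace fields follows Pink \cite{Pin}. The examples in Theorem~C use functions of the kind found in \cite{Sch} and \cite{G2}. Two deep results enter the proof: Pink's description of compact subgroups of semisimple groups, and a finite presentation theorem of Lubotzky and Ershov. They are stated in \ref{cited}.\\[3mm]
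{\bf Obstacles in positive characteristic.}
The $p$-th power map now has zero derivative, so it yields no logarithm. Moreover, a smooth function can vanish to infinite order without being zero. An element may therefore act trivially on all jets and still fail to be central, as happens in Theorem~C\,(a). Finally, Sard's theorem is false: the map $(x_0,\dots,x_{p-1})\mapsto\sum t^ix_i^p$ is a homeomorphism onto $\F(\!(t)\!)$ with zero derivative.\\[3mm]
{\bf Outline of the proof.}
A substitute for Sard's theorem shows that commutators fill out balls, up to a H\"older exponent controlled by the number of generators (Section~2). For finitely generated $G$, we then construct a submersive homomorphism to an algebraic group, whose kernel $N$ is central to infinite order (Section~3). The main task is to prove that $N$ really is central near the identity. Write $N_l$ for its ball of radius $|t|^l$. A homological argument along the layers of the radical (Section~4) leads, for suitable open $T$ and $c\in\N$, to the inclusion
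\[
[N_l,\underbrace{T,\dots,T}_c]\sub[N_{2l},\underbrace{T,\dots,T}_c]\quad\text{for all large }l .
\]
Hence both sides are trivial (Section~5). Section~6 contains the examples, and an appendix proves the lemmas of Section~1.\\[3mm]
{\bf An open problem.}
We do not know whether a finitely generated compact smooth Lie group must have finite lower rank. By Theorem~B\,(b) and Remark~\ref{analytic}, it does if its Lie algebra has trivial centre.

\section{Notation and preparatory lemmas}

\begin{numba}
Write $\K=\F(\!(t)\!)$, $q=|\F|$ and $\cO=\F[\![t]\!]$, and give $\K^d$ the maximum norm. A \emph{ball of level $n$} is a coset of $(t^n\cO)^d$. Smooth maps are those of \cite{BGN}, as in \cite{G1}. They satisfy the Inverse Function Theorem \cite{G3}.

Telescoping and taking difference quotients, we can write a smooth germ as $f(x)=f(0)+\sum x_if_i(x)$. The $f_i$ are smooth, also in any parameters. By iteration, $f$ has a Taylor series in $\K[\![X_1,\dots,X_d]\!]$ which approximates it to every order. Taylor series are compatible with composition, and their coefficients depend smoothly on parameters. We call $f$ \emph{flat} if its Taylor series vanishes, that is, if $f(x)=O(\|x\|^M)$ for all $M$.
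\end{numba}

\begin{numba}
By \cite[Prop.~2.1]{G1} and a rescaling of the chart, every smooth Lie group has an open subgroup $G$, identified with a ball $(t^{n_0}\cO)^d$ where $n_0\geq1$, with the following properties. The sets $G_n=\{x\in G:\|x\|\leq|t|^n\}$ are normal subgroups, their cosets are balls, and
\begin{equation}\label{ball}
\|xy-x-y\|\leq\|x\|\|y\|,\qquad [G_m,G_n]\sub G_{m+n},\qquad \|x^p\|\leq\|x\|^p .
\end{equation}
For the last estimate, put $\Delta_xf(y)=f(yx)-f(y)$. The smooth function $\Delta_{x_1}\cdots\Delta_{x_p}f(1)$ vanishes whenever some $x_i$ is the identity, so it is $O(\|x_1\|\cdots\|x_p\|)$. In characteristic $p$ we have $\Delta_x^pf(1)=f(x^p)-f(1)$, and rescaling removes the constant.

We call such a $G$ a \emph{ball group}. It is a pro-$p$-group. To \emph{shrink} $G$ is to replace it by some $G_n$. We put $\g=L(G)$, and $X_n=X\cap G_n$ for subgroups $X$ and real $n\geq0$.
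\end{numba}

\begin{numba}
Subgroups, commutator subgroups and submodules are closed, and generation is meant topologically. We write $[x,y]=xyx^{-1}y^{-1}$, and $[X,{}_cY]=[X,Y,\dots,Y]$ with $c$ copies of $Y$. For normal subgroups, the Three Subgroup Lemma gives $[X,\gamma_c(Y)]\sub[X,{}_cY]$, where $\gamma_c$ denotes the lower central series. We use the homology of pro-$p$-groups with compact coefficients \cite{RZ}, writing $V_U$ for coinvariants. For standard facts on group schemes, see \cite{Mil}.
\end{numba}

Let $\pi(x_0,\dots,x_{p-1})=\sum t^ix_i^p$. Applied in each coordinate, it gives additive homeomorphisms $\pi\colon\K^{pd}\to\K^d$. They are smooth with zero derivative, satisfy $\pi(ax)=a^p\pi(x)$, and map balls of level $n$ onto balls of level $pn$. The following three lemmas are proved in Appendix~A.

\begin{la}\label{roots}
If $f$ is a smooth $\K^d$-valued map whose derivative vanishes everywhere, then $\pi^{-1}\circ f$ is smooth.
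\end{la}

\begin{la}\label{sard}
Let $\Omega\sub\K^a$ be open and non-empty, let $w\colon\Omega\to\K^d$ be smooth, and put $C=2p^{(a+1)^2}$. Then one of the following holds.
\begin{itemize}
\item[\rm(a)] There are a non-empty open set $\Omega'\sub\Omega$ and $\delta<d$ such that $w(\Omega')$ meets only $O(q^{\delta k})$ balls of level $k$, as $k\to\infty$.
\item[\rm(b)] There is $x\in\Omega$ such that $w(x+(t^n\cO)^a)\supseteq w(x)+(t^{Cn}\cO)^d$ for all large $n$.
\end{itemize}
\end{la}

The third lemma goes back to Rhemtulla and Serre (cf.\ \cite[\S1.2]{Seg}).

\begin{la}\label{serre}
Let $u_1,\dots,u_r$ generate a pro-$p$-group $U$, and let $T$ be normal in $U$. Then the products $y_1u_1y_1^{-1}\cdots y_ru_ry_r^{-1}$ with $y_i\in T$ form the coset $[T,U]\,u_1\cdots u_r$.
\end{la}

\section{Commutators fill out balls}

\begin{prop}\label{holder}
Let $G$ be a ball group, $R$ a normal Lie subgroup, and $U$ an open subgroup with $r$ generators. Suppose that $R_n/[R_n,U]$ is finitely generated for all large $n$. Then
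\[
R_{Cn}\sub[R_n,U]\quad\text{for all large }n\in\N,
\]
where $C$ depends only on $p$ and $r\dim R$.
\end{prop}

\begin{proof}
After a change of coordinates in $\GL_d(\cO)$, the submanifold $R$ is near $1$ the graph of a smooth map with derivative zero at the origin. This gives a chart on some $R_m\sub U$ in which the cosets of $R_n$ are the balls of level $n$. For generators $u_1,\dots,u_r$ of $U$, define
\[
w\colon(R_m)^r\to R_m,\qquad w(x)=x_1u_1x_1^{-1}\cdots x_ru_rx_r^{-1}\,(u_1\cdots u_r)^{-1}.
\]
The elements $x_iu_ix_i^{-1}$ generate $U$, since they agree with the $u_i$ modulo the Frattini subgroup. Lemma~\ref{serre} therefore gives, for every $x$ and every $n\geq m$,
\begin{equation}\label{coset}
w(R_nx_1\times\cdots\times R_nx_r)=[R_n,U]\,w(x).
\end{equation}
Fix a large $n$. By (\ref{ball}), the exponent of $R_n/R_k$ is at most $pk$. As $R_n/[R_n,U]$ is finitely generated and abelian, the index of $[R_n,U]R_k$ in $R_n$ is bounded by a polynomial in $k$. So the set (\ref{coset}) meets at least $q^{k\dim R}k^{-O(1)}$ balls of level $k$. This excludes case (a) of Lemma~\ref{sard}. Case (b) and (\ref{coset}) give the assertion.
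\end{proof}

Open subgroups of finitely generated pro-$p$-groups are finitely generated. Taking $R=G$, we obtain:

\begin{cor}\label{fab}
In a finitely generated ball group, all terms of the derived series and of the lower central series of an open subgroup are open.
\end{cor}

\section{The algebraic quotient}

In this section, $G$ is a finitely generated ball group. A \emph{local representation} is a smooth homomorphism $\rho\colon U\to\GL_n(\K)$, with $U$ open in $G$. For all sufficiently small $U$, the Zariski closure of $\rho(U)$ is the same smooth connected $\K$-group $\bA_\rho$. We always take $U$ this small. By Corollary~\ref{fab}, $\bA_\rho$ is perfect.

\begin{la}\label{flatrep}
If $\rho-1$ is flat at the identity, then $\rho$ is trivial on an open subgroup.
\end{la}

\begin{proof}
Let $x\in U$, and let $\mu$ be an eigenvalue of $\rho(x)-1$. By (\ref{ball}), for every $M$ we have
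\[
|\mu|^{p^j}\leq\|(\rho(x)-1)^{p^j}\|=\|\rho(x^{p^j})-1\|=O(|t|^{Mp^j})\quad\text{as }j\to\infty .
\]
So $\mu=0$. By Kolchin's theorem $\rho(U)$ is soluble, and Corollary~\ref{fab} applies.
\end{proof}

The Taylor series of the multiplication of $G$ is a formal group law. Let
\[
\mathbf G_{(m)}=\operatorname{Spec}\K[X_1,\dots,X_d]/(X_1^{p^m},\dots,X_d^{p^m})
\]
be its $m$-th Frobenius kernel, a finite group scheme on which $G$ acts by conjugation. Given $\rho$, write $\bA=\bA_\rho$ and let $\bA_{(s)}$ be its $s$-th Frobenius kernel. The Taylor series of $\rho$ defines homomorphisms $\mathbf G_{(m)}\to\bA$. Their images $\bI_1\sub\bI_2\sub\cdots$ are normalized by $\rho(U)$. Hence they are normal subgroup schemes of $\bA$.

\begin{la}\label{exhaust}
Every $\bA_{(s)}$ is contained in some $\bI_m$.
\end{la}

\begin{proof}
The schematic closure $\bA'$ of $\bigcup\bI_m$ is a normal subgroup scheme of $\bA$. Its ideal consists of those $f\in\K[\bA]$ for which $f\circ\rho$ is flat. Embed $\bA/\bA'$ in a general linear group. Lemma~\ref{flatrep} applies to the resulting local representation, so $\bA'=\bA$ by density.

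Fix $s$. The finite group schemes $\bI_m\cap\bA_{(s)}$ stabilize at some $\bJ$. In $\bA/\bJ$, the images of the normal subgroup schemes $\bI_m$ and $\bA_{(s)}$ commute. Centralizers are closed and $\bA'=\bA$, so $\bA_{(s)}/\bJ$ is central in $\bA/\bJ$.

Extend scalars to $\overline\K$. Since $\bA$ is perfect, the product of $k$ commutators is a dominant morphism $\bA^{2k}\to\bA$ for some $k$. Let $E\sub E'$ be the corresponding extension of function fields. The algebraic closure of $E$ in $E'$ is finite over $E$. Hence there is $e$, independent of $s$, such that for $s\geq e$ an element of $E$ which is a $p^s$-th power in $E'$ is a $p^{s-e}$-th power in $E$.

By centrality, the composite $\bA^{2k}\to\bA/\bJ$ factors through $(\bA/\bA_{(s)})^{2k}$. So each regular function on $\bA/\bJ$ becomes a $p^s$-th power in $E'$. As $\bA$ is a normal variety, it is the $p^{s-e}$-th power of a regular function on $\bA$, and thus constant on $\bA_{(s-e)}$. Therefore $\bA_{(s-e)}\sub\bJ\sub\bI_m$ for large $m$. Since $s$ was arbitrary, the lemma follows.
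\end{proof}

\begin{prop}\label{universal}
There is a local representation $\rho$, containing $\Ad$ as a direct summand, with the following properties.
\begin{itemize}
\item[\rm(a)] For each local representation $\sigma$, the projection $\bA_{\rho\oplus\sigma}\to\bA_\rho$ is \'etale. Hence, near the identity, $\sigma=\sigma'\circ\rho$ for an analytic map $\sigma'$.
\item[\rm(b)] The map $\rho\colon U\to\bA_\rho(\K)$ is a submersion.
\end{itemize}
\end{prop}

\begin{proof}
Let $J_\rho\sub\K[\![X_1,\dots,X_d]\!]$ be the ideal generated by the Taylor series of the entries of $\rho-1$. The ring is Noetherian and $J_{\rho\oplus\sigma}=J_\rho+J_\sigma$. We can therefore choose $\rho$, containing $\Ad$, such that $J_\sigma\sub J_\rho$ for all $\sigma$.

(a) The ideal $J_\rho$ defines the kernel of $\mathbf G_{(m)}\to\bA_\rho$, and also that of $\mathbf G_{(m)}\to\bA_{\rho\oplus\sigma}$. So the projection is a monomorphism on the image of the latter map. By Lemma~\ref{exhaust}, this image contains the first Frobenius kernel when $m$ is large. The projection is thus injective on Lie algebras. Being a surjective homomorphism of smooth groups, it is \'etale, and hence a local analytic isomorphism on $\K$-points.

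(b) A finite group scheme of height at most one has order $p^{\dim\Lie}$. Comparing the orders of $\mathbf G_{(1)}$, of $\bI_1$ and of the kernel gives $\Lie(\bI_1)=d\rho(\g)$. Choose a representation $\tau\colon\bA_\rho\to\GL_n$ with scheme-theoretic kernel $\bI_1$. The homomorphism $\tau\rho$ has zero derivative at $1$, and hence everywhere. Define
\[
\sigma(u)=\pi^{-1}\circ\tau\rho(u)\circ\pi\colon\K^{pn}\to\K^{pn}.
\]
This map is $\K$-linear, and by Lemma~\ref{roots} it depends smoothly on $u$. So $\sigma$ is a local representation. The entries of $\tau\rho(u)=\pi\circ\sigma(u)\circ\pi^{-1}$ are fixed linear combinations of $p$-th powers of entries of $\sigma(u)$. These identities persist on $\bA_{\rho\oplus\sigma}$, so the pull-back of $\tau$ to this group has zero differential. By (a), $d\tau=0$. Thus $\Lie(\bA_\rho)=\Lie(\bI_1)=d\rho(\g)$.
\end{proof}

We fix such a $\rho$ and shrink $G$ to lie in its domain. Put $\bA=\bA_\rho$ and $N=\ker\rho$. By (b), $N$ is a Lie subgroup.

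\begin{la}\label{flatker}
The Lie algebra $L(N)$ is central in $\g$. For every $M\in\N$, there is an open normal subgroup $T$ of $G$ such that $[N_n,T]\sub N_{Mn}$ for all large $n$.
\end{la}

\begin{proof}
The conjugation action of $G$ on Taylor series modulo degree $M$ is a smooth representation. By Proposition~\ref{universal}\,(a), it is trivial on an identity neighbourhood of $N$. So for $z$ in this neighbourhood, $[x,z]=O(\|x\|^M)$ as $x\to1$. As $M$ is arbitrary, the commutator map $G\times N\to N$ is flat at $(1,1)$. In particular, $L(N)$ is central.

It also follows that $(x,z)\mapsto xzx^{-1}$ has the same Taylor series as $(x,z)\mapsto z$. Hence Lemma~\ref{flatrep} applies to the representation of $G$ on Taylor series of functions on $N$, taken modulo degree $M+1$. Its kernel $T$ is therefore open. We have $xzx^{-1}=z+O(\|z\|^{M+1})$ uniformly for $x$ in the compact group $T$, which gives the assertion.
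\end{proof}

\section{The layers of the radical}

We keep the finitely generated ball group $G$, the map $\rho\colon G\to\bA(\K)\sub\GL_n(\K)$, and its kernel $N$. Let $\LL$ be a finite extension of $\K$, so large that the finitely many $\bA_\LL$-modules considered below have absolutely irreducible composition factors.

\begin{numba}\label{layers}
Fix a composition series of $\LL^n$. Let $\mathfrak u\sub M_n(\LL)$ be the nilpotent algebra of matrices which preserve it and act as zero on its factors, and put $R=\rho^{-1}(1+\mathfrak u)$. Then $R$ is the preimage of the $\K$-points of a smooth subgroup of $\bA$, namely the Zariski closure of $\rho(R)$. Since $\rho$ is a submersion, $R$ is a normal Lie subgroup.

Refine the series of powers of $\mathfrak u$ to a composition series $\mathfrak u=\mathfrak u^{(0)}\supset\cdots\supset\mathfrak u^{(s)}=0$ for the conjugation action of $\bA_\LL$. The groups $R^{(i)}=\rho^{-1}(1+\mathfrak u^{(i)})$ form a normal series
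\[
R=R^{(0)}\supseteq R^{(1)}\supseteq\cdots\supseteq R^{(s)}=N .
\]
The map $x\mapsto\rho(x)-1$ induces a $G$-equivariant Lipschitz homomorphism from $R^{(i)}$ to $W_i=\mathfrak u^{(i)}/\mathfrak u^{(i+1)}$, with kernel $R^{(i+1)}$.
\end{numba}

\begin{numba}\label{cited}
We use the following two theorems.
\begin{itemize}
\item[(a)] (Pink \cite[Thm.~0.2]{Pin}.) Let $\Gamma$ be a compact subgroup of a finite product of absolutely simple adjoint groups over local fields, with Zariski dense projection to each factor. Then $[\Gamma,\Gamma]$ is the image, with finite kernel, of a compact open subgroup of a finite product $\prod\mathbf S_i(E_i)$. Here each $E_i$ is a local field, and $\mathbf S_i$ is absolutely almost simple and simply connected.
\item[(b)] (Lubotzky \cite{Lub} for isotropic groups, Ershov \cite{Ers} for the remaining groups $\SL_1(D)$.) Compact open subgroups of such groups $\mathbf S_i(E_i)$ are finitely presented as profinite groups.
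\end{itemize}
\end{numba}

\begin{la}\label{top}
The group $G/R$ has an open subgroup isomorphic to a finite product of compact open subgroups of groups $\mathbf S_i(E_i)$ as above, with $E_i$ of characteristic $p$. If $U\sub G$ is open and $R_m\sub U$, then $R_m/[R_m,U]$ is finitely generated.
\end{la}

\begin{proof}
The image of $\bA_\LL$ acting on the composition factors of $\LL^n$ is connected, reductive and perfect, hence semisimple. Enlarging $\LL$, we may assume that its adjoint group is a product of absolutely simple groups. Now $G/R$ maps with finite kernel onto a group $\Gamma$ as in \ref{cited}\,(a), and $[\Gamma,\Gamma]$ is open in $\Gamma$ by Corollary~\ref{fab}. The first assertion follows.

Finite presentability of pro-$p$-groups is unaffected by passing to commensurable groups or by finite kernels. So $U/R_m$ is finitely presented, by \ref{cited}\,(b). Since $U$ is finitely generated, $R_m$ is finitely generated as a normal subgroup of $U$.
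\end{proof}

\begin{la}\label{scalars}
Let $W$ be a non-trivial absolutely irreducible $\bA_\LL$-module. There is $b\in\N$ such that each open subgroup $U\sub G$ contains a set $B$ of at most $b$ elements with the following properties. For every subgroup $H\sub G$ containing $B$:
\begin{itemize}
\item[\rm(a)] some element of the augmentation ideal of $\Z_p[\![H]\!]$ acts on $W$ as a scalar $\lambda\in\LL$ with $0<|\lambda|<1$;
\item[\rm(b)] every compact $H$-invariant subgroup $V\sub W$ has an $H$-submodule of finite index with at most $b$ generators.
\end{itemize}
\end{la}

\begin{proof}
Put $k=\dim W$. Since $\bA$ is perfect, $k>1$. By Burnside's theorem and Zariski density, there are $k^2$ elements of $U$ which span $\End_\LL(W)$. The regular function $\chi=\tr_W-k$ is not zero, for otherwise $\tr_W((g-1)h)=0$ for all $g,h$, and $W$ would be trivial. As $\rho$ is a submersion, $\chi$ is not flat as a function on $G$. So $\chi(x)=P(x)+O(\|x\|^{j+1})$, where $P\neq0$ is homogeneous of degree $j\geq1$. Choose $x\in\K^d$ with $P(x)\neq0$. For large $m$, the points $x'=t^mx$ and $x''=t^{m+1}x$ lie in $U$, and $|\chi(x'')/\chi(x')|=|t|^j$. Let $B$ consist of $x'$, $x''$ and the $k^2$ elements above.

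Let $\mathcal B$ be the image of $\Z_p[\![H]\!]$ in $\End_\LL(W)$. The image of the augmentation ideal is topologically nilpotent. Its $\LL$-span is a non-zero ideal, and hence all of $\End_\LL(W)$. A multilinear central polynomial for $k\times k$ matrices over $\F_p$ \cite{Row} therefore takes a non-zero value $\lambda$ on it. This proves (a).

Being compact, $\mathcal B$ is a finitely generated $\F_p[\![\lambda]\!]$-module. The finite-dimensional $\F_p(\!(\lambda)\!)$-algebra $\mathcal B[1/\lambda]$ spans $\End_\LL(W)$, so it is prime and hence simple. Its centre is the closed subfield $E=\mathcal B[1/\lambda]\cap\LL$, in which $\mathcal B\cap E$ is open. It follows that $\LL\otimes_E\mathcal B[1/\lambda]\cong\End_\LL(W)$. So the traces of elements of $H$ are reduced traces and lie in $E$. Thus $E$ contains an element of absolute value $|t|^j$, whence $[\LL:E]\leq j\,[\LL:\F_p(\!(t)\!)]$.

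Finally, choose an $E$-basis of $EV$ inside $V$. It has at most $k[\LL:E]$ elements. The $H$-submodule it generates is open in $EV$, and thus of finite index in $V$.
\end{proof}

The next proposition is the main step. Its constants do not depend on $U$.

\begin{prop}\label{layer}
Assume that $G$ has finite lower rank, and let $X=R^{(i)}$ and $Y=R^{(i+1)}$. There are $c\in\N$ and $\ve>0$ such that every open normal subgroup $U$ of $G$ contains an open normal subgroup $U'$ of $G$ with
\[
[\,Y\cap[X_l,U'],\,{}_cG\,]\sub[Y_{\ve l},U]\quad\text{for all large }l .
\]
\end{prop}

\begin{proof}
If $W=W_i$ is trivial, take $U'=[U,U]$. Then $[X_l,U']\sub[X_l,U,U]\sub[Y_l,U]$, as required. Now let $W$ be non-trivial. We shall take $U'=U$.

Identify $V=X/Y$ with a compact subgroup of $W$, and put $V_m=X_m/Y_m\sub V$. Take $\lambda$ from Lemma~\ref{scalars}\,(a), with $H=G$. Then $V$ is a free module of finite rank $a$ over $\Lambda=\F_p[\![\lambda]\!]$. Since $[X_m,G]\sub X_{m+1}$, we have $\lambda V_m\sub V_{m+1}$. Since $X\to W$ is Lipschitz, there is $\delta\in\;]0,\frac12]$ such that, for large $l$,
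\begin{equation}\label{sandwich}
V_l\sub\lambda^{2m}V\sub\lambda^mV\sub V_m,\qquad\text{where }m=\lceil\delta l\rceil .
\end{equation}
For $G$-submodules $V'\sub V$, consider the $G/U$-modules
\[
F_1(V')=H_1(U,V'),\qquad F_2(V')=(V'\,\widehat\otimes_{\F_p}V')_U .
\]
They are also $\Lambda$-modules, with $\Lambda$ acting on the first factor in $F_2$, and the two actions commute. Let $r$ be the bound in the definition of finite lower rank, let $b$ be as in Lemma~\ref{scalars}, and put $c_0=a\max\{r,b\}$. Write $I$ for the augmentation ideal of $\Z_p[\![G]\!]$.

\smallskip
\emph{Step 1: For $\nu=1,2$ and large $l$, the image of $F_\nu(V_l)\to F_\nu(V_m)$ is annihilated by $I^{c_0}$.}
We first show that $F_\nu(V)$ is a finitely generated $\Lambda$-module of rank at most $c_0$. By Lemma~\ref{scalars}\,(a), the coinvariants of $V$ under any open subgroup are finite.

Choose open subgroups $U_2\sub U_1\sub U$ such that $U_1$ has $r$ generators and $U_2$ is normal in $U$. In the exact sequence
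\[
H_1(U_2,V)\to H_1(U,V)\to H_1(U/U_2,V_{U_2}),
\]
the last term is finite. The first map factors through $H_1(U_1,V)$, which is a subquotient of $V^r$. This settles $F_1$.

Next, let $V''\sub V$ be a $U$-submodule of finite index with at most $b$ generators. Then $(V\widehat\otimes V'')_U$ is a quotient of $V^b$. Also $(V\otimes V/V'')_U$ is finite, because $V/V''$ has a finite filtration with trivial factors $\F_p$. By right exactness, this settles $F_2$.

For large $m$, the module $\lambda^mF_\nu(V)$ is thus free of rank at most $c_0$. The finite $p$-group $G/U$ acts on it linearly in characteristic $p$, so $I^{c_0}$ annihilates it. The middle inclusion in (\ref{sandwich}) is isomorphic to $\lambda^m\colon V\to V$, and the map which this induces on $F_\nu(V)$ has image in $\lambda^mF_\nu(V)$. Step~1 follows.

\smallskip
\emph{Step 2.} Put $D_k=[X_k,X_k][Y_k,U]$. We have exact sequences of $G$-modules
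\[
0\to Y_k/D_k\to X_k/D_k\to V_k\to0,
\]
and $U$ acts trivially on the first term. The connecting map $F_1(V_k)\to Y_k/D_k$ is $G$-equivariant and natural in $k$. Its image is the kernel of $Y_k/D_k\to(X_k/D_k)_U$, which contains the image of $Y\cap[X_k,U]$. Comparing $k=l$ with $k=m$, Step~1 gives
\begin{equation}\label{one}
[\,Y\cap[X_l,U],\,{}_{c_0}G\,]\sub[X_m,X_m]\,[Y_m,U].
\end{equation}

\emph{Step 3.} If $G_k\sub U$, then $X_k/[Y_k,U]$ is a central extension of the abelian group $V_k$. Its commutator map is continuous, bi-additive and $G$-equivariant. So it induces a $G$-map $F_2(V_k)\to Y_k/[Y_k,U]$, natural in $k$, whose image is that of $[X_k,X_k]$. Apply Step~1 with $m$ and $m'=\lceil\delta m\rceil$ in place of $l$ and $m$. This gives
\begin{equation}\label{two}
[\,[X_m,X_m],\,{}_{c_0}G\,]\sub[Y_{m'},U].
\end{equation}
By (\ref{one}) and (\ref{two}), the assertion holds with $c=2c_0$ and $\ve=\delta^2$.
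\end{proof}

\section{Centrality and the analytic structure}

\begin{prop}\label{central}
If $G$ has finite lower rank, then $N_n\sub Z(G_n)$ for all large $n$.
\end{prop}

\begin{proof}
Apply Proposition~\ref{layer} to the $s$ layers in turn, noting that $N$ is normal and lies in every $R^{(i)}$. We obtain $c\in\N$ and $\ve'>0$ such that, for each open normal subgroup $U$, there is an open subgroup $U'$ with
\[
[\,N\cap[R_l,U'],\,{}_cG\,]\sub[N_{\ve'l},U]\quad\text{for all large }l .
\]
The group $U'$ contains an open subgroup with $r$ generators. By Lemma~\ref{top} and Proposition~\ref{holder}, $N_{Cl}\sub R_{Cl}\sub[R_l,U']$ for large $l\in\N$, with $C$ independent of $U'$. Consequently there is $\ve>0$ such that, for every open normal subgroup $U$,
\begin{equation}\label{key}
[N_l,{}_cG]\sub[N_{\ve l},U]\quad\text{for all large }l .
\end{equation}

Choose $M\geq2/\ve$ and take $T$ from Lemma~\ref{flatker}. By Corollary~\ref{fab}, we may use $U=\gamma_{c+1}(T)$ in (\ref{key}). For all large $l$, we get
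\[
[N_l,{}_cT]\sub[N_{\ve l},\gamma_{c+1}(T)]\sub[N_{\ve l},{}_{c+1}T]\sub[N_{2l},{}_cT].
\]
By iteration, $[N_l,{}_cT]\sub G_{2^kl}$ for every $k$. So this group is trivial, and $N_l$ commutes with the open subgroup $\gamma_c(T)$.
\end{proof}

We now give two criteria for finite lower rank.

\begin{prop}\label{perfect}
Let $G$ be a smooth Lie group such that no non-zero linear form on $\g$ is fixed by an open subgroup. Then $G$ has finite lower rank.
\end{prop}

\begin{proof}
We may assume that $G$ is a ball group. Let $U$ be an open subgroup. By hypothesis, there are $u_1,\dots,u_d\in U$ with $\sum(\Ad u_i-1)\g=\g$. The map $(x_i)\mapsto\prod[u_i,x_i]$ is then a submersion at the identity. So $[U,U]$ is open, and $U$ is finitely generated. After shrinking $G$, Sections 3 and 4 therefore apply, and $\g\otimes\LL$ is an $\bA_\LL$-module. Below, ``bounded'' means independently of $U$.

Let $H_0\sub U$ be generated by the $u_i$ and by the sets $B$ of Lemma~\ref{scalars} for the non-trivial composition factors of $\g\otimes\LL$. Let $I_0$ be its augmentation ideal. The lattice $\mathcal L=\cO^d\sub\g$ is $G$-invariant, and for some $e\geq1$ we have
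\begin{equation}\label{lattice}
t^e\mathcal L\sub\textstyle\sum(\Ad u_i-1)\mathcal L .
\end{equation}
Intersect $\mathcal L$ with a composition series of $\g\otimes\LL$. By Lemma~\ref{scalars}\,(b), a bounded number of elements $x_j\in\mathcal L$ generate an $H_0$-submodule $\mathcal L'$ which has finite index in each layer belonging to a non-trivial factor. Then $H_0$ acts nilpotently on $\mathcal L/\mathcal L'$. Hence $\mathcal L'\supseteq I_0^k\mathcal L\supseteq t^{ke}\mathcal L$ for some $k$.

Since $uxu^{-1}=\Ad(u)x+O(\|x\|^2)$, there is a constant $C$ such that $G_m/G_{2m-C}$ and $t^m\mathcal L/t^{2m-C}\mathcal L$ coincide as $G$-modules for large $m$. Take $n$ large, and let $H\sub U$ be generated by $H_0$ and the points $t^nx_j$. We claim that
\[
G_m\sub HG_{m+1}\quad\text{for all }m\geq n+ke .
\]
For $m<2n-C$ this follows from $\mathcal L'\supseteq t^{ke}\mathcal L$. For larger $m$, (\ref{lattice}) shows that each $x\in G_m$ is congruent modulo $G_{m+1}$ to some $\prod[u_i,y_i]$ with $y_i\in G_{m-e}$. By induction, $y_i\in h_iG_m$ with $h_i\in H$. Then $x\equiv\prod[u_i,h_i]$ modulo $G_{m+1}$, proving the claim. Thus $H$ is open, and it has a bounded number of generators.
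\end{proof}

\begin{prop}\label{converse}
If a finitely generated ball group $G$ has a local representation whose kernel is central in its domain, then $G$ has finite lower rank.
\end{prop}

\begin{proof}
By Proposition~\ref{universal}\,(a), we can shrink $G$ so that $N$ is central.

The groups $\mathbf S_i(E_i)$ of Lemma~\ref{top} satisfy the hypothesis of Proposition~\ref{perfect}. Indeed, a linear form fixed by an open subgroup is fixed by $\mathbf S_i$. Over the algebraic closure it vanishes on the root spaces and on all brackets. The latter span a space containing the Lie algebra of a maximal torus, as $\mathbf S_i$ is simply connected. So $G/R$ has finite lower rank. Hence each open $U$ contains a subgroup $H$, with a bounded number of generators, such that $HR$ is open.

Descend along the series $R^{(0)}\supseteq\cdots\supseteq R^{(s)}=N\supseteq\{1\}$. Let $X\supseteq Y$ be consecutive terms, with $HX$ open. If $X/Y$ is central in $G/Y$, then $HY$ contains the open subgroup $[HX,HX]$. Otherwise, apply Lemma~\ref{scalars} to the image of $X\cap U$ in $X/Y$. After adding a bounded number of elements of $U$ to $H$, the group $(H\cap X)Y$ has finite index in $X$. So $HY$ is open in this case too. At the end, $H$ is open.
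\end{proof}

\begin{rem}\label{analytic}
For an analytic group, the action on jets of high order has central kernel on a small open subgroup \cite[Prop.~5.1]{JZ}. So finite lower rank is necessary for a finitely generated compact smooth Lie group to have a compatible analytic structure.
\end{rem}

\begin{proof}[\bf Proof of Theorem A]
Proposition~\ref{converse} shows that (b) implies (a). If $\g$ is perfect, then Proposition~\ref{perfect} applies, because a linear form fixed by an open subgroup vanishes on $[\g,\g]$.

Assume (a). By Proposition~\ref{central}, we may suppose that $G$ is a ball group and $N\sub Z(G)$. Let $\mathbf Z$ be the Zariski closure of $Z(\bA)(\K)$, a smooth central subgroup of $\bA$. Put $U=[G,G]$, which is open. The homomorphism $U\to(\bA/\mathbf Z)(\K)$ is a submersion, and its kernel consists of those $u\in U$ for which $\rho(u)$ is central in $\bA$. By Zariski density, the kernel contains $Z(U)$. Conversely, if $\rho(u)$ is central, then $g\mapsto[u,g]$ is a homomorphism $G\to N\sub Z(G)$. It vanishes on $[G,G]=U$, so $u\in Z(U)$. Thus (b) holds, with the group $\bA/\mathbf Z$.
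\end{proof}

\begin{proof}[\bf Proof of Theorem B]
Apply Section~3 to an open ball subgroup of $G$. The group $N$ is discrete, by Proposition~\ref{central} in case (a) and by Lemma~\ref{flatker} in case (b). So $\rho$ restricts to an isomorphism of smooth Lie groups from an open subgroup $U$ onto an open subgroup of $\bA(\K)$. Give $U$ the resulting analytic structure.

For each $g\in G$, the map $x\mapsto\rho(gxg^{-1})$ is a local representation. By Proposition~\ref{universal}\,(a), conjugation by $g$ is analytic near $1$. The analytic structure therefore extends to $G$ by translation \cite[Ch.~III, \S1, no.~9, Prop.~18]{Bou}, and it is compatible with the smooth structure. Finally, a simple Lie algebra is perfect and has trivial centre, so Theorem~A puts us in case (b).
\end{proof}

\section{Examples}

A function $f\colon\cO\to\K$ with $|f(x)-f(y)|\leq C|x-y|^\theta$ is of class $C^k$, with zero derivative, for every positive integer $k<\theta$ (see \cite[Thm.~29.12]{Sch} and \cite[La.~2.1]{G2}). If a function on $\cO^2$ satisfies such an estimate for every $\theta$, it is also smooth. To see this, regard it as a function $f$ on $\cO^p$ and write $f=(f\circ\pi^{-1})\circ\pi$.

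\begin{proof}[\bf Proof of Theorem C]
(a) Replacing $P$ by $P\times\F_p^\N$, we may assume that $P$ is infinite. Choose a central series $P=P_1\supset P_2\supset\cdots$ of open subgroups, with factors of order $p$ and trivial intersection. Pick $g_j\in P_j\setminus P_{j+1}$. Each element of $P$ is uniquely $g_1^{a_1}g_2^{a_2}\cdots$ with $a_j\in\{0,\dots,p-1\}$, a set which we identify with $\F_p$. The $j$-th coordinate of a product is $a_j+b_j+f_j$, where $f_j$ depends only on the $a_i$ and $b_i$ with $i<j$.

Choose a complement of $\F_p$ in $\F$. It yields a decomposition
\[
\cO=\Big(\prod_{j\geq1}\F_p\,t^{j!}\Big)\oplus Z,\qquad Z\cong\F_p^\N .
\]
Identify $P\times Z$ with $\cO$ by taking $a_j$ as the coefficient of $t^{j!}$. The multiplication becomes $x+y+F(x,y)$ with $F=\sum f_jt^{j!}$. Suppose that $(x,y)$ and $(x',y')$ agree modulo $t^n$, where $j!<n\leq(j+1)!$. Then the corresponding values of $F$ agree modulo $t^{(j+2)!}$, and $(j+2)!\geq(j+2)n$. Hence $F$ is smooth. The same argument applies to inversion.

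(b) Let $V$ be the group of pairs $(x,\xi)$ consisting of a column and a row in $\cO^3$. Let $\SL_3(\cO)$ act by $g(x,\xi)=(gx,\xi g^{-1})$, preserving the form $\beta((x,\xi),(x',\xi'))=\xi x'$. The map $\phi(\sum a_jt^j)=\sum a_jt^{j^2}$ on $\cO$ is additive, injective, smooth and flat. Make $V\times V\times\cO$ a group by
\[
(v,w,z)(v',w',z')=\big(v+v',\,w+w',\,z+z'+\beta(v,v')+\phi(\beta(w,w'))\big),
\]
and let $G$ be its semidirect product with $\SL_3(\cO)$. The Lie algebra is perfect. Indeed, $\mathfrak{sl}_3$ is perfect, its brackets with the two copies of $V$ span them, and brackets in the first copy span the $z$-direction.

Suppose that $G$ had a compatible analytic structure. Then $\Ad$ would be analytic. The coordinates of $g$, $v$ and $w$ are regular functions of the entries of $\Ad((v,w,z)g)$, as one sees from the action on $\g$ modulo the $z$-direction. So the subgroup defined by $g=1$ and $v=0$ would be an analytic submanifold. Its commutator map $\phi(\beta(w,w')-\beta(w',w))$ is flat at the identity, and would vanish near it. This contradicts the injectivity of $\phi$.

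(c) Choose $m>k$ prime to $p$, and let $\sigma$ be the ring endomorphism $a(t)\mapsto a(t^m)$ of $\cO$. Since $|\sigma(x)|=|x|^m$, it is $C^k$ with zero derivative. Let
\[
G=\big(\cO^3\oplus(\cO^3\otimes_\cO\cO^3)\big)\rtimes\SL_3(\cO),
\]
where $g$ acts by $g\oplus(g\otimes\sigma(g))$. Its Lie algebra $(\K^3)^4\rtimes\mathfrak{sl}_3$ is perfect and has trivial centre. For a compatible analytic structure, the entries $g_{11}$, $g_{12}$ and $g_{11}\sigma(g_{12})$ of $\Ad$ would be analytic. Since $g_{12}$ is a submersion at $1$, the function $\sigma$ would be analytic near $0$. Having zero derivative, it would vanish to an order divisible by $p$. But its order is $m$.
\end{proof}

\appendix
\section{Proofs of the preparatory lemmas}

\begin{proof}[\bf Proof of Lemma \ref{roots}]
We show by induction on $k$ that $\pi^{-1}\circ f$ is $C^k$ for all such $f$. The case $k=0$ is clear. All iterated directional derivatives of $f$ vanish, so its Taylor coefficients of degrees $1,\dots,p-1$ vanish. Taylor's formula with smooth remainder \cite[\S5]{BGN} gives
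\[
f(x+sy)-f(x)=s^p\,h(x,y,s)
\]
with $h$ smooth. The derivative of $h$ vanishes where $s\neq0$, and hence everywhere. By induction, $\pi^{-1}\circ h$ is $C^k$. Now
\[
\pi^{-1}f(x+sy)-\pi^{-1}f(x)=s\,\pi^{-1}h(x,y,s),
\]
so $\pi^{-1}\circ h$ is the difference quotient map of $\pi^{-1}\circ f$. The latter is thus $C^{k+1}$.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{sard}]
We may assume that $d>0$. At stage $k$ we shall have
\[
\psi^{-1}\circ w\circ\phi\,(y,z)=(y,h(y,z))
\]
on a non-empty open subset of $\K^b\times\K^{a'}$, where:
\begin{itemize}
\item $h$ is smooth with values in $\K^{d'}$, and $a'\leq a$, $d'\geq1$, $b+d'=p^kd$;
\item $\phi$ is a smooth homeomorphism onto an open subset of $\Omega$;
\item $\psi\colon\K^{b+d'}\to\K^d$ is an additive homeomorphism mapping balls of level $n$ onto balls of level $p^kn$.
\end{itemize}
At stage $0$ we take $b=0$ and $h=w$.

Suppose that $d'>a$. Smooth maps are locally Lipschitz, so the image of a small ball under $(y,z)\mapsto(y,h(y,z))$ meets $O(q^{(b+a')n})$ balls of level $n$. Then (a) holds with $\delta=(b+a')/p^k<d$, and we stop.

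Otherwise, choose a point where the rank $e$ of $\partial_zh$ is maximal. Near it, use the Inverse Function Theorem to replace $e$ of the variables $z$ by $e$ of the components of $h$, and count these new variables among the $y$. The map keeps its form, with $(b,a',d')$ replaced by $(b+e,a'-e,d'-e)$. By maximality of $e$, we now have $\partial_zh=0$.

If $e=d'$, the map has become the projection $(y,z)\mapsto y$. As $\phi$ is locally Lipschitz, (b) holds with $2p^k$ in place of $C$, and we stop.

If $e<d'$, substitute $y=\pi(\tilde y)$. The map $h(\pi(\tilde y),z)$ has zero derivative. By Lemma~\ref{roots}, it equals $\pi(\tilde h(\tilde y,z))$ with $\tilde h$ smooth. Composing $\phi$ with $\pi\times\mathrm{id}$ and $\psi$ with $\pi$, we reach stage $k+1$, with dimensions $(p(b+e),\,a'-e,\,p(d'-e))$.

At most $a$ steps have $e>0$, because each of them lowers $a'$. A step with $e=0$ multiplies $d'$ by $p$, so after $a$ consecutive such steps we have $d'>a$. The process therefore stops at a stage $k\leq(a+1)^2$.
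\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{serre}]
The products clearly lie in the coset. For the converse, we may assume by compactness that $U$ is finite. Put $T^{(j)}=[T,{}_jU]$, and let $g$ belong to the coset. Suppose that $g\equiv u_1'\cdots u_r'$ modulo $T^{(j+1)}$, where $u_i'$ is conjugate to $u_i$ under $T$. This holds for $j=0$.

The $u_i'$ generate $U$, and $T^{(j+1)}/T^{(j+2)}$ is central in $U/T^{(j+2)}$. Hence $(y_i)\mapsto\prod[y_i,u_i']$ is a surjective homomorphism from $(T^{(j)})^r$ onto this factor. Conjugating the $u_i'$ by suitable $y_i$, we obtain the congruence modulo $T^{(j+2)}$. Since $T^{(j)}=\{1\}$ for large $j$, the lemma follows.
\end{proof}

\end{document}
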